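\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Graded Frobenius algebras: generators of the dual}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the structure theorem of D\u{a}sc\u{a}lescu,
N\u{a}st\u{a}sescu and N\u{a}st\u{a}sescu for $\sigma$-graded
Frobenius algebras. We observe that a finite dimensional graded algebra
is $\sigma$-faithful exactly when its dual is generated in degree
$\sigma^{-1}$. The theorem then comes down to the fact that a module
generated by a cyclic module over a subalgebra is itself cyclic.
\end{abstract}

\section{Introduction and preliminaries}

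A finite dimensional algebra $A$ is Frobenius when its dual space $A^*$
is a free $A$-module of rank one. Since $A$ and $A^*$ have the same
dimension, it is enough for $A^*$ to be cyclic, and a generator is
called a Frobenius form. These ideas go back to Frobenius, Brauer,
Nesbitt and Nakayama; see \cite[Sections 3 and 16]{lam}. For an algebra
graded by a group $G$ with neutral element $e$, and for $\sigma\in G$,
D\u{a}sc\u{a}lescu, N\u{a}st\u{a}sescu and N\u{a}st\u{a}sescu
introduced in \cite{dnn1} the $\sigma$-graded Frobenius property. Their
structure theorem \cite[Theorem 4.3]{dnn1} states that this property
holds precisely when $A$ is left $\sigma$-faithful and the left
$A_e$-modules $A_\sigma$ and $A_e^*$ are isomorphic, and that ``left''
may be replaced by ``right''. For $\sigma=e$, faithfulness on both
sides is the non-degeneracy of a grading considered by Cohen and
Montgomery \cite{cm}.

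The proof in \cite{dnn1} goes through the category of graded modules.
It uses the adjunction between the functor $(-)_\sigma$ and a shift of
the coinduced functor, and the description of the kernel of its unit as
the radical associated with a localizing subcategory. This embeds $A$
into a shift of ${\rm Coind}(A_\sigma)$. Then ${\rm Coind}(A_\sigma)$
is identified with $A^*$ by a composite of three isomorphisms, which is
checked to preserve degrees. The same authors developed a ring
theoretical version of the theory in \cite{dnn2}, by way of graded
quasi-Frobenius rings. The work closest to this note is
\cite[Section 2]{dnn3}. There the $\sigma$-graded Frobenius property is
expressed by the existence of a Frobenius form of degree $\sigma^{-1}$,
and a formula for such a form is recorded, while the structure theorem
itself is quoted from \cite{dnn1}.

Our proof reads all the conditions of the theorem as statements about
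generators of $A^*$. Let $V=A_\sigma^*$, regarded as a subspace of
$A^*$. In Section \ref{sdual} we recall that $A$ is $\sigma$-graded
Frobenius if and only if $A^*=\lambda A$ for some $\lambda\in V$, and
we show that $A$ is left $\sigma$-faithful if and only if $A^*=VA$.
The latter is the observation on which the proof rests. The remaining
condition, $A_\sigma\simeq A_e^*$, gives $V=\lambda A_e$ for some
$\lambda$, so the substantial implication of the theorem becomes
$$A^*=VA=\lambda A_eA=\lambda A.$$
In Section \ref{sstructure} we prove the full theorem in this way.
No coinduced modules, adjunctions or radicals occur, and only
elementary linear algebra is assumed. The argument also shows that an
embedding of $A_\sigma$ into $A_e^*$ suffices in place of an
isomorphism.

Algebras are associative and unital, over an arbitrary field $k$, and
the grading group is arbitrary. Our terminology for graded modules is
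that of \cite{nvo}; the definitions we need are given below.

\section{The dual of a graded algebra} \label{sdual}

Fix a finite dimensional $G$-graded algebra $A=\bigoplus_{g\in G}A_g$
and an element $\sigma\in G$. The dual space $A^*$ is an $A$-bimodule
by
$$(af)(x)=f(xa),\qquad (fa)(x)=f(ax)\qquad (a,x\in A,\ f\in A^*).$$
We write $A_g^*$ for the dual of $A_g$, and identify it with the space
of linear forms on $A$ that vanish on all the other homogeneous
components. Then $A^*=\bigoplus_{g\in G}A_g^*$, and the formulas for
the actions give
\begin{equation}\label{degrees}
A_hA_g^*\subseteq A_{gh^{-1}}^*,\qquad
A_g^*A_h\subseteq A_{h^{-1}g}^*.
\end{equation}
Here a product of subspaces means the span of the products of their
elements. Thus $A^*$ is a graded module on both sides, with $A_g^*$ in
degree $g^{-1}$. Throughout, we put
$$V=A_\sigma^*,$$
the component of degree $\sigma^{-1}$ of $A^*$. It is an
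$A_e$-subbimodule of $A^*$, and as such it is the dual of the
$A_e$-bimodule $A_\sigma$.

Let $A(\sigma)$ be the left module $A$ with $A_{g\sigma}$ placed in
degree $g$, and let $(\sigma)A$ be the right module $A$ with
$A_{\sigma g}$ placed in degree $g$. The algebra $A$ is
\emph{$\sigma$-graded Frobenius} if $A(\sigma)\simeq A^*$ as graded
left modules, and \emph{graded Frobenius} if this holds for $\sigma=e$.
The first lemma is known, see \cite[Proposition 3.3]{dnn1} and
\cite[Proposition 2.1]{dnn3}. We prove it by the classical argument for
Frobenius forms.

\begin{lemma}\label{lform}
The following are equivalent.\\
{\rm (a)} $A(\sigma)\simeq A^*$ as graded left $A$-modules.\\
{\rm (b)} $A^*=A\lambda$ for some $\lambda\in V$.\\
{\rm (c)} $A^*=\lambda A$ for some $\lambda\in V$.\\
{\rm (d)} $(\sigma)A\simeq A^*$ as graded right $A$-modules.
\end{lemma}
\begin{proof}
Both $A(\sigma)$ and $(\sigma)A$ are free on the element $1$, which has
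degree $\sigma^{-1}$ in each. So their graded morphisms to $A^*$ are,
respectively, the maps $a\mapsto a\lambda$ and $a\mapsto\lambda a$ with
$\lambda\in V$. With respect to a basis $(a_i)$ of $A$ and its dual
basis, these two maps are given by the square matrix
$(\lambda(a_ia_j))$ and its transpose. Each of the four conditions
therefore says that this matrix is invertible for some $\lambda\in V$.
\end{proof}

The algebra $A$ is \emph{left $\sigma$-faithful} if
$A_{\sigma g^{-1}}y\neq 0$ whenever $g\in G$ and $0\neq y\in A_g$. It
is \emph{right $\sigma$-faithful} if $yA_{g^{-1}\sigma}\neq 0$ for all
such $g$ and $y$. These conditions say that $V$ generates $A^*$.

\begin{lemma}\label{lfaithful}
$A$ is left $\sigma$-faithful if and only if $A^*=VA$, and it is right
$\sigma$-faithful if and only if $A^*=AV$.
\end{lemma}
\begin{proof}
We have $VA=\sum_gVA_{\sigma g^{-1}}$, and
$VA_{\sigma g^{-1}}\subseteq A_g^*$ by (\ref{degrees}). Hence $VA=A^*$
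if and only if $VA_{\sigma g^{-1}}=A_g^*$ for every $g$, that is, if
and only if the forms in $VA_{\sigma g^{-1}}$ never have a common zero
$y\neq0$ in $A_g$. Now $(fx)(y)=f(xy)$, and $f\in V$ runs through all
linear forms on $A_\sigma$. So $y\in A_g$ is a common zero exactly when
$A_{\sigma g^{-1}}y=0$. For the second statement, argue in the same way
with $A_{g^{-1}\sigma}V\subseteq A_g^*$ and $(xf)(y)=f(yx)$.
\end{proof}

\section{The structure of $\sigma$-graded Frobenius algebras}
\label{sstructure}

We can now prove \cite[Theorem 4.3]{dnn1}.

\begin{theorem}\label{tmain}
For a finite dimensional $G$-graded algebra $A$ and $\sigma\in G$, the
following are equivalent.\\
{\rm (i)} $A$ is $\sigma$-graded Frobenius.\\
{\rm (ii)} $A$ is left $\sigma$-faithful, and $A_\sigma\simeq A_e^*$ as
left $A_e$-modules.\\
{\rm (iii)} $A$ is right $\sigma$-faithful, and $A_\sigma\simeq A_e^*$
as right $A_e$-modules.
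\end{theorem}
\begin{proof}
By Lemma \ref{lform}, (i) says that $A^*=\lambda A$ for some
$\lambda\in V$. By Lemma \ref{lfaithful}, and by taking duals in the
isomorphism $A_\sigma\simeq A_e^*$, (ii) says that $A^*=VA$ and
$V\simeq A_e$ as right $A_e$-modules.

(ii)$\Rightarrow$(i) Write $V=\lambda A_e$. Then
$A^*=VA=\lambda A_eA=\lambda A$.

(i)$\Rightarrow$(ii) If $A^*=\lambda A$ with $\lambda\in V$, then
certainly $A^*=VA$. The surjection $A\to A^*$, $a\mapsto\lambda a$, is
bijective by dimension, and it sends each $A_h$ into
$A^*_{h^{-1}\sigma}$. So it restricts to an isomorphism of right
$A_e$-modules $A_e\to V$.

(i)$\Leftrightarrow$(iii) Both lemmas cover both sides, so the same
argument applies with $A\lambda$, $AV$ and $A_e\lambda$ in place of
$\lambda A$, $VA$ and $\lambda A_e$.
\end{proof}

In (ii)$\Rightarrow$(i) we only needed $V$ to be cyclic. This gives a
weaker sufficient condition, together with a description of all the
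Frobenius forms of degree $\sigma^{-1}$.

\begin{corollary}\label{cembed}
Suppose that $A$ is left $\sigma$-faithful.\\
{\rm (1)} An element $\lambda\in V$ is a Frobenius form on $A$ if and
only if it generates $V$ as a right $A_e$-module.\\
{\rm (2)} If the left $A_e$-module $A_\sigma$ embeds into $A_e^*$, then
$A$ is $\sigma$-graded Frobenius.
\end{corollary}
\begin{proof}
The proof of the theorem shows that $V=\lambda A_e$ is equivalent to
$A^*=\lambda A$, which is (1). The transpose of an embedding
$A_\sigma\to A_e^*$ is a surjection of right $A_e$-modules $A_e\to V$.
So $V$ is cyclic, and (2) follows from (1) and Lemma \ref{lform}.
\end{proof}

Taking $\sigma=e$, we recover \cite[Corollary 4.4]{dnn1}, with the
forms made explicit.

\begin{corollary}
$A$ is graded Frobenius if and only if $A_e$ is a Frobenius algebra and
$A$ is $e$-faithful on one side. In that case every Frobenius form on
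$A_e$, extended by zero, is a Frobenius form on $A$.
\end{corollary}

\begin{remark}
If $\theta:A_\sigma\to A_e^*$ is an isomorphism of left $A_e$-modules,
its transpose sends $1\in A_e$ to the generator
$\lambda(y)=\theta(y)(1)$ of $V$. Our proof therefore produces the form
recorded in \cite[Section 2]{dnn3}. The simplification lies in the
reason why it is a Frobenius form, namely that it generates a
generating subspace of $A^*$.
\end{remark}

The equality $\lambda A_eA=\lambda A$ requires $A_e$ and $A$ to act on
the same side of $\lambda$. The following example shows that the sides
in Theorem \ref{tmain} indeed cannot be mixed.

\begin{example}
Let $R=k\times k$, and let $M$ be the right $R$-module $R$, with left
action $(r_1,r_2)m=r_1m$. Let $A=R\oplus M$, with $M^2=0$, be
$\mathbb{Z}$-graded by $A_0=R$ and $A_1=M$. Since $Mr\neq0$ for
$0\neq r\in R$, and $Rm\neq 0$ for $0\neq m\in M$, the algebra $A$ is
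left $1$-faithful. Also $A_1\simeq A_0^*$ as right $A_0$-modules.
However, $(0,1)\in R$ annihilates $A_1$ on the left and does not
annihilate $A_0^*$. These left modules are thus not isomorphic, and $A$
is not $1$-graded Frobenius.
\end{example}

\end{document}
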